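# The exceptional secant varieties of small Grassmannians, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi and Vanzo classified the Grassmannians of subspaces of $\mathbb C^N$, $N\le 14$, that are not identifiable at a subgeneric rank. We give short, computer-free proofs of everything their theorem asserts about the exceptional cases. In particular, a general rank five trivector in ten variables has exactly two decompositions, and the second and third secant varieties of $\mathrm{Gr}(3,8)$ are projectively dual. We deduce from results independent of their paper that there are no further exceptions, apart from sixteen explicit cases. Those sixteen are **not** reproved here and still rest on Bernardi and Vanzo's Hessian computation.

## 1. Introduction

Let $E=\mathbb C^N$ and let $X=\mathrm{Gr}(k,N)\subset\mathbb P(\Lambda^kE)$ be the Grassmannian of $k$-dimensional subspaces. This is $Gr(\mathbb P^{k-1},\mathbb P^{N-1})$ in [BV]. Write $\hat X$ for the set of nonzero decomposable tensors, and $\sigma_r\subset\Lambda^kE$ for the closure of the set of sums of $r$ of them. The rank $r$ is *subgeneric* if $\sigma_r\neq\Lambda^kE$.

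The *secant degree* $\delta_r$ is the number of unordered decompositions $w=x_1+\dots+x_r$, with $x_i\in\hat X$, of a general $w\in\sigma_r$. In the cases below this is also the number of $r$-secant $(r-1)$-planes through $[w]$, since a general such plane meets $X$ in only $r$ points.

We call $X$ *$r$-identifiable* if $\delta_r=1$. We call it *$r$-weakly defective* if a general hyperplane tangent at $r$ general points is tangent along a positive-dimensional variety through each of them.

**Theorem 1** (Bernardi–Vanzo [BV, Theorem 1.1]).

1. *$\mathrm{Gr}(3,8)$ is $r$-weakly defective and $r$-identifiable for $r=2,3$. The dual variety of $\sigma_3$ is $\sigma_2$, taken in the dual space.*
2. *Up to $k\leftrightarrow N-k$, call the following triples $(k,N,r)$ exceptional:*
$$(2,N,r)\text{ with }4\le 2r\le N,\quad(3,7,3),\quad(4,8,3),\quad(4,8,4),\quad(3,9,4),\quad(3,10,5).$$
*Then $\delta_r=2$ for $(3,10,5)$, and $\delta_r=\infty$ for the others.*
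3. *If $N\le14$, $r$ is subgeneric and $(k,N,r)$ is not exceptional, then $\delta_r=1$.*

The list in [BV] formally includes $(2,N,1)$, which is trivially identifiable.

### Previous work

In [BV], part 1 uses the Gurevich–Djoković tables of the 23 orbits on $\Lambda^3\mathbb C^8$ and a Macaulay2 decomposition of a contact locus. The case $(3,10,5)$ uses a contact curve computed by machine at five random points, a computed degree, semicontinuity, and the geometry of 3-torsion scrolls. Part 3 uses the Hessian test of [COV].

The infinite secant degrees were known earlier [CGG, BDG, AOP]. Decomposition algorithms for trivectors with $N\le8$ appear in [ABMM]. General identifiability bounds were later obtained in [CM, MM, BC]. They require room for $r+1$ independent tangent spaces, so they do not reach $(3,8,3)$ or $(3,10,5)$. I know of no earlier computer-free proof that $\delta_5(\mathrm{Gr}(3,10))=2$.

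### What is proved here

- **Parts 1 and 2 are proved completely**, with no computer and no orbit classification (§§3–5). Part 1 follows from one tangent space calculation, which also gives the geometric explanation of the duality asked for in [BV]. For $(3,10,5)$ we construct the elliptic curve directly from the five summands and show that it contains every decomposition.
- **Part 3 is proved outside the sixteen cases below** (§6), using the known dimensions of the secant varieties and the theorem of Massarenti and Mella. The entries are the values of $r$.

| | $k=3$ | $k=4$ | $k=5$ | $k=6$ | $k=7$ |
|---|---|---|---|---|---|
| $N=10$ | | 8 | 9 | | |
| $N=11$ | 6 | 11 | 14 | | |
| $N=12$ | 7 | | | 24 | |
| $N=13$ | 9 | 19 | 31 | 39 | |
| $N=14$ | 10 | 24 | 43 | 61 | 68 |

I have no replacement for the Hessian test in these sixteen cases, so this paper falls short of an independent proof of all of Theorem 1. No proof below uses a result of [BV].

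## 2. Two standard lemmas

If $x\in\hat X$ represents $U\subset E$, the tangent space to $\hat X$ at $x$ is
$$T_U=\Lambda^{k-1}U\wedge E=\mathfrak{gl}(E)\,x .$$
Throughout, $U_i$ is the subspace represented by $x_i$.

**Lemma 2** (Terracini). *There is a dense open set $\Omega\subset\hat X^r$ with the following properties. For $(x_i)\in\Omega$, the tensor $w=\sum x_i$ is a smooth point of $\sigma_r$, has $\delta_r$ decompositions, and satisfies $T_w\sigma_r=\sum T_{U_i}$. If $U$ occurs in any decomposition of $w$ with $r$ terms, then $T_U\subset\sum T_{U_i}$.*

*Proof.* The first assertions follow from generic smoothness of the addition map $\hat X^r\to\sigma_r$. For the last, the differential of this map at any point over $w$ takes values in $T_w\sigma_r$. ∎

**Lemma 3.** *If $k\ge3$ and $rk\le N$, then $\delta_r=1$.*

*Proof.* Define the support of a $j$-vector as the span of its contractions with $\Lambda^{j-1}E^*$. For $j\geq2$, a sum of decomposable $j$-vectors with independent supports has the direct sum of these as its support.

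A general $w=\sum x_i$ therefore has support $\bigoplus U_i$, which we may take to be $E$. By dimension, any other decomposition also splits $E$ as a direct sum.

For $\varepsilon=(\varepsilon_i)\in\bigoplus U_i^*$ with $s$ nonzero components, the contraction $\varepsilon\lrcorner\, w$ has support of dimension $s(k-1)$. It is thus decomposable or zero exactly when $s\le1$. So $w$ determines $\bigcup U_i^*\subset E^*$, hence the splitting, and hence the $x_i$. ∎

## 3. Trivectors in eight variables

We prove part 1. Three general 3-spaces $U_i\subset E=\mathbb C^8$ satisfy a single relation $c_1+c_2+c_3=0$ with $c_i\in U_i$. Any two of the $c_i$ form a basis of the same plane $R$. Choose complements $U_i=\mathbb Cc_i\oplus A_i$, so that
$$E=R\oplus A_1\oplus A_2\oplus A_3,\qquad T_{U_i}=(\Lambda^2A_i+c_i\wedge A_i)\wedge E .$$

The space $T=\sum T_{U_i}$ contains $\Lambda^2A_i\wedge E$ and $\Lambda^2R\wedge A_i$. It also contains $R\wedge A_i\wedge A_j$ for $i\ne j$, because $c_i$ and $c_j$ span $R$. This accounts for every graded piece of $\Lambda^3E$ except $A_1\wedge A_2\wedge A_3$, in which no $T_{U_i}$ has a component. Hence
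$$T^\perp=A_1^*\otimes A_2^*\otimes A_3^*.\tag{1}$$

**Duality.** A general $2\times2\times2$ tensor is $a_1\otimes a_2\otimes a_3+b_1\otimes b_2\otimes b_3$, where each pair $a_i,b_i$ is a basis. (Diagonalize a pencil of $2\times2$ matrices.) By (1), a general tangent hyperplane to $\sigma_3$ is therefore
$$a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3$$
with six independent covectors. These forms make up the dense $GL(E)$-orbit of $\sigma_2\subset\Lambda^3E^*$. Thus $\sigma_3^\vee=\sigma_2$.

**Identifiability.** The case $r=2$ is Lemma 3. For $r=3$, let $y$, representing $U$, be a term of a decomposition of $w=x_1+x_2+x_3$.

By Lemma 2 and (1), no element of $\Lambda^2U$ has a component in $A_i\wedge A_j$ for $i\neq j$. So the image $\bar U$ of $U$ in $E/R$ satisfies $\Lambda^2\bar U\subset\bigoplus\Lambda^2A_i$. A decomposable element of this sum lies in one summand, so every plane in $\bar U$ is one of the $A_i$. Hence either $\dim\bar U=1$ and $y\in\Lambda^2R\wedge E$, or $\bar U=A_i$ and $y\in V_i:=\Lambda^3(R\oplus A_i)$.

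Now $w$ has a nonzero component in each $R\wedge\Lambda^2A_i$. A three-term decomposition must therefore have one term in each $V_i$. The $V_i$ are independent and $x_i\in V_i$, so these terms are the $x_i$.

**Weak defectivity.** By (1), $T_U\subset T$ for every 3-space $U\subset R\oplus A_i$. These form a $\mathbb P^3$ through $U_i$, which settles $r=3$.

For $r=2$, exchange $E$ and $E^*$ and apply biduality. Let $w\in\sigma_2$ be general and let $H$ be a general tangent hyperplane at $w$. Then $H$ is a general point of $\sigma_3\subset\Lambda^3E^*$, and $w$ is a general point of $(T_H\sigma_3)^\perp$. By (1), this last space is $B_1\wedge B_2\wedge B_3$ for three independent planes $B_i\subset E$.

For $y$ in this space and $\xi\in\mathfrak{gl}(E)$, we have $H(\xi y)=-(\xi H)(y)=0$, since $\xi H\in T_H\sigma_3$. So $H$ is tangent to $X$ along $\mathbb PB_1\times\mathbb PB_2\times\mathbb PB_3$, which contains both summands of $w$. ∎

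## 4. Trivectors of rank five in ten variables

**Theorem 4.** $\delta_5(\mathrm{Gr}(3,10))=2$.

That an elliptic curve is responsible was discovered in [BV]. We find the curve by a Gale transform, as is done for nine points of $\mathbb P^5$ in [RV].

We use three classical facts about curves of genus one.

- **(A)** An indecomposable vector bundle is semistable. If its rank and degree are coprime, it is determined by its rank and determinant [At, Tu].
- **(B)** Let $J=\mathrm{Pic}^d(C)$, let $q:C\times J\to J$ be the projection, and let $\mathcal P$ be a Poincaré bundle trivial on some $\{c\}\times J$. For any bundle $\mathcal V$ on $C$, we have $\deg Rq_*(\mathcal V\otimes\mathcal P^{\pm1})=-\operatorname{rk}\mathcal V$. This is Grothendieck–Riemann–Roch, with $c_1(\mathcal P)^2=-2$.
- **(C)** A nonempty linear system of degree $d>0$ that is preserved by all $d$-torsion translations is complete. This is the irreducibility of the theta group representation [Mu, §1].

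Fix a general $(x_1,\dots,x_5)\in\Omega$.

### Step 1. An elliptic quintic

Define $K$ by
$$0\to K\to\bigoplus_{i=1}^5U_i\to E\to0 .$$
It is a general 5-dimensional subspace of $\bigoplus U_i$. So the kernels $\Pi_i$ of the projections $K\to U_i$ are five general planes in $K$, and $U_i=K/\Pi_i$.

A general $\mathbb P^4\subset\mathbb P(\Lambda^2K)$ meets the sixfold $\mathrm{Gr}(2,K)$ in a curve that spans it. Hence the span $S$ of the five points $[\Lambda^2\Pi_i]$ is a general $\mathbb P^4$. Use the wedge product to view $S$ as a system of hyperplanes in $\mathbb P(\Lambda^3K)$. It cuts out
$$C=\{B\in\mathrm{Gr}(3,K): B\cap\Pi_i\ne0\text{ for all }i\}.$$
By Bertini and adjunction, this is a transverse section and a smooth connected curve of degree 5 and genus 1. The hyperplanes containing $C$ are exactly those of $S$.

Let $\mathcal G$ be the bundle on $C$ with fibres $K/B$. It has rank 2 and degree 5. No $B\in C$ contains $\Pi_i$, for otherwise the hyperplane $[\Lambda^2\Pi_i]$ would be tangent to the Grassmannian at $B$. So the spaces $K/(B+\Pi_i)$ form a quotient line bundle $\ell_i$ of $\mathcal G$.

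**Claim.** *For every quotient line bundle $\ell$ of $\mathcal G$, the map $K\to H^0(\ell)$ has rank at least 3. In particular $\deg\ell\ge3$.*

Otherwise some 3-space $D\subset K$ has image of dimension at most one in every $K/B$. Then $\Lambda^2D\wedge\Lambda^3B=0$ for all $B\in C$. So the plane $\mathbb P(\Lambda^2D)$ lies in $S\cap\mathrm{Gr}(2,K)$, which is a curve. This contradiction proves the claim.

By the claim, $U_i=K/\Pi_i$ injects into $H^0(\ell_i)$. Since $K\subset\bigoplus U_i$, it follows that $K$ injects into $H^0(\mathcal G)$. The kernel of $\mathcal G\to\ell_i$ then has the two-dimensional space of sections $\Pi_i$, so it has degree at least 2. Thus $\deg\ell_i=3$.

The claim also gives $H^1(\mathcal G)=\mathrm{Hom}(\mathcal G,\mathcal O)^*=0$. By Riemann–Roch,
$$K=H^0(\mathcal G),\qquad U_i=H^0(\ell_i).$$

### Step 2. A bundle whose space of sections is $E$

The map $\mathcal G\to\bigoplus\ell_i$ is injective on every fibre. Otherwise all the $\Pi_i$ would map to one line of some $K/B$, whereas they span $K$. So
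$$0\to\mathcal G\to\bigoplus\ell_i\to\mathcal F\to0\tag{2}$$
defines a globally generated bundle $\mathcal F$ of rank 3 and degree 10, with
$$H^0(\mathcal F)=\Big(\bigoplus U_i\Big)\Big/K=E .$$

Let $\ell\in J:=\mathrm{Pic}^3(C)$. By the claim, line subbundles of $\mathcal G$ have degree at most 2, so $H^0(\mathcal G\otimes\ell^{-1})=0$. Riemann–Roch and Serre duality give $\dim\mathrm{Hom}(\mathcal G,\ell)=1$. As the $\Pi_i$ are distinct, the $\ell_i$ are pairwise non-isomorphic.

Hence at most one of the spaces $H^1(\ell_i\otimes\ell^{-1})$ is nonzero. The space $H^1(\mathcal G\otimes\ell^{-1})$ maps onto it, because $\mathcal G\to\ell_i$ is surjective. From (2) and Riemann–Roch we obtain
$$H^1(\mathcal F\otimes\ell^{-1})=0,\qquad\dim\mathrm{Hom}(\ell,\mathcal F)=1\qquad\text{for all }\ell\in J.\tag{3}$$

The bundle $\mathcal F$ is indecomposable. Indeed, suppose $\mathcal F=\mathcal F'\oplus\mathcal F''$. By (3) and Riemann–Roch, the dimensions of $\mathrm{Hom}(\ell,\mathcal F')$ and $\mathrm{Hom}(\ell,\mathcal F'')$ are independent of $\ell$ and add up to 1. So one summand receives no nonzero map from any $\ell_i$. Being a quotient of $\bigoplus\ell_i$, it is zero.

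### Step 3. An elliptic normal curve in $X$

By (3), each $\ell\in J$ defines a 3-space $u(\ell)=H^0(\ell)\subset E$, and $u(\ell_i)=U_i$. These spaces are the fibres of the subbundle
$$q_*\mathcal P\otimes q_*(\mathcal F\otimes\mathcal P^{-1})\subset E\otimes\mathcal O_J .$$
The two factors have ranks 3 and 1, and by (B) they have degrees $-1$ and $-3$. So $u:J\to X$ is a morphism, and $L=u^*\mathcal O(1)$ has degree $1+3\cdot3=10$.

Let $\tau$ be a 10-torsion translation of $C$. It preserves $\det\mathcal F$, so $\tau^*\mathcal F\cong\mathcal F$ by (A). This gives a linear automorphism of $E$ taking $u(\ell)$ to $u(\tau^*\ell)$ for every $\ell$. Since 3 is prime to 10, the maps $\ell\mapsto\tau^*\ell$ are all the 10-torsion translations of $J$. By (C), hyperplanes cut out the complete system $|L|$.

Thus $u$ embeds $J$ as an elliptic normal curve of degree 10 in a $\mathbb P^9$.

Let $\hat J\subset\hat X$ be the cone over this curve. The open set $\Omega\cap\hat J^5$ contains our tuple, so it is nonempty. Keeping $C$ and $\mathcal F$ fixed, we may therefore replace $(x_i)$ by a general element of $\hat J^5$. The tensor $w=\sum x_i$ still has $\delta_5$ decompositions.

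### Step 4. Every decomposition lies on the curve

For $c\in C$, consider the surjective evaluation map $e_c:E\to\mathcal F_c$ and the linear form
$$\Lambda^3e_c:\Lambda^3E\to\Lambda^3\mathcal F_c\cong\mathbb C .$$
This form vanishes on $T_U=\Lambda^2U\wedge E$ if and only if $\dim e_c(U)\le1$. In particular it vanishes on $T_{u(\ell)}$ for every $\ell$.

Let $U$ occur in a decomposition of $w$. By Lemma 2, $\dim e_c(U)\le1$ for all $c$. So $U$ generates an invertible subsheaf $\ell\subset\mathcal F$. It has three independent sections, so $\deg\ell\ge3$. Semistability gives $\deg\ell\le10/3$. Hence $\ell\in J$ and $U=u(\ell)$.

### Step 5. Counting on the curve

The remaining count is known [CC], and we include a short proof. The span of $\hat J$ is $H^0(L)^*$. After trivializing fibres, $w$ is a functional
$$f\mapsto\sum_{i=1}^5\lambda_if(p_i),$$
with general $p_i\in J$ and general $\lambda_i\in\mathbb C^*$. Put $D_0=\sum p_i$ and $A=\mathcal O(D_0)$. By generality, $A^2\not\cong L$.

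For a line bundle of degree 5 other than $A$, evaluating sections at the $p_i$ is an isomorphism onto $\mathbb C^5$. For $A$, the image is a hyperplane $\sum\rho_it_i=0$. Every $\rho_i$ is nonzero, because a section of $A$ vanishing at four of the $p_i$ vanishes at the fifth.

Let $D$ be the divisor of a nonzero section $s$ of a line bundle $A'$ of degree 5. Then $w$ lies in the span of $D$ if and only if
$$\sum_i\lambda_i\,s(p_i)\,t(p_i)=0\qquad\text{for all }t\in H^0(L\otimes A'^{-1}).$$
There are two cases.

- If $L\otimes A'^{-1}\not\cong A$, the values $t(p_i)$ are arbitrary. The condition says that all $s(p_i)$ vanish, that is, $D=D_0$.
- If $A'\cong L\otimes A^{-1}$, the condition says that $(s(p_i))_i$ is proportional to $(\rho_i/\lambda_i)_i$. This gives exactly one divisor $D_1\neq D_0$. Since the $\lambda_i$ are general, $D_1$ is a general member of $|L\otimes A^{-1}|$, so it is reduced.

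Thus $w$ lies in the spans of exactly two effective divisors of degree 5, and both are reduced. It does not lie in the span of four points of $J$, since that would give infinitely many such divisors. Any five distinct points of $J$ are independent, so each divisor gives exactly one decomposition. By Step 4 there are no others, and $\delta_5=2$. ∎

## 5. The infinite secant degrees

These arguments are classical; see [CGG, BDG, AOP]. Suppose $s$ of the summands lie on an irreducible cone $Y\subset\hat X$ whose span has dimension less than $s\dim Y$. Every nonempty fibre of the addition map $Y^s\to\langle Y\rangle$ then has positive dimension, so $\delta_r=\infty$.

Note also that $s$ general $k$-spaces in $\mathbb C^{k(s-1)}$ can be written as $A\otimes p_i\subset A\otimes\mathbb C^{s-1}$, with $\dim A=k$. Indeed, the first $s-1$ give a direct sum, and the last projects isomorphically onto each summand. The spaces $A\otimes p$ form a Veronese variety $v_k(\mathbb P^{s-2})\subset X$.

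| Case | $s$ | $Y$ is the cone over | $s\dim Y$ | $\dim\langle Y\rangle$ |
|---|---|---|---|---|
| $(2,N,r)$, $r\ge2$ | 2 | $\mathrm{Gr}(2,U_1\oplus U_2)$ | 10 | 6 |
| $(3,7,3)$ | 3 | $X$ | 39 | 35 |
| $(4,8,3)$, $(4,8,4)$ | 3 | $v_4(\mathbb P^1)$ | 6 | 5 |
| $(3,9,4)$ | 4 | $v_3(\mathbb P^2)$ | 12 | 10 |

With Theorem 4, this proves part 2. ∎

## 6. The non-exceptional cases

Put $m=k(N-k)+1$ and $M=\binom Nk$. We quote two results.

- **(D)** [McG, BDG] For $3\le k\le N/2$ and $N\le14$, we have $\dim\sigma_r=\min(rm,M)$, except for $(3,7,3)$, $(4,8,3)$, $(4,8,4)$ and $(3,9,4)$. This result predates [BV] and was itself obtained by computer.
- **(E)** [MM, Theorem 1.5] Let an irreducible nondegenerate projective variety have nondegenerate Gauss map and affine cone of dimension $m$. If $\dim\sigma_{r+1}=(r+1)m$, then it is $r$-identifiable.

The Gauss map hypothesis holds for every smooth nonlinear variety.

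**Proposition 5.** *Part 3 of Theorem 1 holds for every triple outside the table of §1, up to $k\leftrightarrow N-k$.*

*Proof.* Assume $k\le N/2$. For $k=1$ there is no subgeneric rank, and for $k=2$ the only non-exceptional subgeneric rank is 1. So let $k\ge3$. By (D), $rm<M$.

Suppose $(r+1)m\le M$. Then (D) and (E) give $\delta_r=1$, unless the triple is $(4,8,2)$ or $(3,9,3)$. Lemma 3 covers both.

Otherwise $r=\lfloor M/m\rfloor$ and $m\nmid M$. There are 25 pairs with $3\le k\le N/2$ and $N\le14$:

- Four have $m\mid M$, namely $(3,6)$, $(4,9)$, $(4,12)$ and $(5,12)$.
- Three give the exceptional triples $(4,8,4)$, $(3,9,4)$ and $(3,10,5)$.
- Two give $(3,7,2)$ and $(3,8,3)$, which are identifiable by Lemma 3 and §3.

The other sixteen are those in the table. ∎

For those sixteen triples, Bernardi and Vanzo's Hessian computation shows that the contact locus is zero-dimensional, which implies identifiability [COV]. That computation is the only part of their proof still needed for Theorem 1.
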